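\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\CC}{C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}

\title{A Sharp Threshold for Certificates of an Undefined Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a partial Boolean function with certificate complexity at most $k$,
and let $x\in f^{-1}(*)$. Balodis showed that $\CC_{\bar0}(f,x)$ and
$\CC_{\bar1}(f,x)$ can both be $k^{2-o(1)}$, and Pabbaraju raised this to
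$\Omega(k^2)$. We construct a monotone $f$ with
\[
\CC_{\bar1}(f,x)\ge(\kappa-\eps)k^2
\qquad\text{and}\qquad
\CC_{\bar0}(f,x)=\Omega_\eps(k^2\log k),
\]
where $\kappa=\max_{\mu>0}(1-(1+\mu)e^{-\mu})/\mu=0.2984\ldots$. This constant
is optimal: whenever the two quantities sum to more than $k^2$, the smaller is
at most $(\kappa+o(1))k^2$. With no condition on the sum, we bound the smaller
by $(0.423+o(1))k^2$. We also show that if one quantity must be at least
$k^{2-\gamma}$, with $0<\gamma<1$, then the largest possible value of the other
is $\exp(k^{\gamma+o(1)})$. The results have consequences for intersecting
hypergraphs and unambiguous DNFs.
\end{abstract}

\section{The puzzle}

Ben-David, G\"o\"os, Jain, and Kothari \cite{hex} reduced several separation
problems in query and communication complexity to a puzzle about partial
functions. If every defined input has a short certificate, how hard can it be
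to rule out either output on an undefined input? The answer is now known to be
quadratic. We show that one of the two outputs can be made superquadratically
hard to rule out while the other stays quadratically hard, and we find the exact
constant at which this stops being possible.

We follow the notation of \cite{balodis}. Let $f\colon\{0,1\}^N\to\{0,1,*\}$,
where $*$ means \emph{undefined}, and let $\Sigma$ be a set of outputs
containing $f(x)$. Then $\CC_\Sigma(f,x)$ is the least number of bits of $x$
that must be fixed to force the output into $\Sigma$. The symbols $0$, $1$,
$\bar0$, $\bar1$ stand for $\{0\}$, $\{1\}$, $\{1,*\}$, $\{0,*\}$. The
\emph{certificate complexity} $\CC(f)$ is the maximum of $\CC_{f(y)}(f,y)$ over
the defined inputs $y$. We call $f$ \emph{monotone} if it is nondecreasing for
the order $0<*<1$. When $f$ and $x\in f^{-1}(*)$ are understood, we write
\[
T_0=\CC_{\bar0}(f,x),\qquad T_1=\CC_{\bar1}(f,x).
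\]

\textbf{Puzzle.} If $\CC(f)\le k$, how large can $T_0$ and $T_1$ be at the same
time?

\medskip
The first solution \cite{hex} made both $\Omega(k^{1.5})$. The main theorem of
Balodis \cite{balodis} makes both $k^{2-o(1)}$ with a monotone function, and the
joint paper \cite{bbgjk} gives $\Omega(k^2/\log^2k)$. Pabbaraju \cite{pabbaraju}
obtained $\Omega(k^2)$, with an unspecified constant, and gave the upper bound
$\min\{T_0,T_1\}\le k^2$. All of these functions have $O(k^2)$ variables, so in
none of them does either quantity exceed $O(k^2)$.

Our answer involves the constant
\begin{equation}\label{eq:kappa}
\kappa=\max_{\mu>0}\frac{\Pr[\mathrm{Poisson}(\mu)\ge2]}{\mu}
=\max_{\mu>0}\frac{1-(1+\mu)e^{-\mu}}{\mu}=0.2984\ldots.
\end{equation}
The maximum is attained at $\lambda=1.7932\ldots$, the positive root of
$e^\lambda=1+\lambda+\lambda^2$.

\section{The solution}

Our main result is the following construction.

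\begin{thm}\label{thm:main}
For every $\eps>0$ there is $c>0$ such that, for all sufficiently large $k$,
some monotone partial Boolean function $f$ with $\CC(f)\le k$ has an input
$x\in f^{-1}(*)$ with
\[
\CC_{\bar1}(f,x)\ge(\kappa-\eps)k^2
\qquad\text{and}\qquad
\CC_{\bar0}(f,x)\ge c\,k^2\ln k.
\]
\end{thm}

The constant $\kappa$ cannot be increased, even without monotonicity.

\begin{thm}\label{thm:upper}
Let $f$ be a partial Boolean function with $\CC(f)\le k$, and let
$x\in f^{-1}(*)$.
\begin{enumerate}
\item[(a)] If $T_0+T_1>k^2$, then $\min\{T_0,T_1\}\le\kappa k^2+3k^{3/2}$.
\item[(b)] In every case, $\min\{T_0,T_1\}\le(1-1/\sqrt3+o(1))k^2$ as
$k\to\infty$.
\end{enumerate}
\end{thm}

Thus $\kappa$ is a sharp threshold. For large $k$, the requirement
$T_1\ge(\kappa-\eps)k^2$ allows $T_0/k^2$ to be unbounded, whereas
$T_1\ge(\kappa+\eps)k^2$ forces $T_0<(1-\kappa)k^2$. Far below the threshold,
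$T_0$ can be much larger.

\begin{thm}\label{thm:trade}
Let $m\ge1$ and $k\ge2$ be integers.
\begin{enumerate}
\item[(a)] If $m\le k/(8\log_2k)$, there is an explicit monotone $f$ with
$\CC(f)\le k$ and an undefined input with $T_1>mk$ and
$T_0\ge2^{\lfloor k/(4m)\rfloor}-1$.
\item[(b)] If $\CC(f)\le k$ and $T_1>mk$, then $T_0\le k^2(e(m+1))^{k/m}$.
\end{enumerate}
\end{thm}

In particular, one of the two bounds $k^{2-o(1)}$ in \cite{balodis} can be
replaced by a superpolynomial bound.

We do not determine the best constant for $\min\{T_0,T_1\}$ alone. Our results
place it between $\kappa$ and $1-1/\sqrt3=0.4226\ldots$, and show that only
examples with $T_0+T_1\le k^2$ could beat $\kappa$. Nor do we know whether the
factor $\ln k$ in Theorem~\ref{thm:main} is best possible.

The rest of this section proves Theorem~\ref{thm:main}. We write
$[n]=\{1,\dots,n\}$ and $u_+=\max\{u,0\}$. A \emph{transversal} of a family of
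sets is a set that meets every member. As in \cite{balodis,bbgjk}, we define the
function through its short certificates.

\begin{lem}\label{lem:colour}
Let $\cB$ be a family of sets of variables, each variable being red or blue.
Suppose that $X_0,X_1\ge k$ and that
\begin{itemize}
\item every set of at most $X_0$ blue variables is disjoint from some member of
$\cB$ of size at most $k$;
\item every set of at most $X_1$ red variables is disjoint from some transversal
of $\cB$ of size at most $k$.
\end{itemize}
Then some monotone $f$ with $\CC(f)\le k$ has an undefined input with $T_0>X_0$
and $T_1>X_1$.
\end{lem}

\begin{proof}
Put $f(y)=0$ if $y$ is all zeros on a member of $\cB$ of size at most $k$. Put
$f(y)=1$ if $y$ is all ones on a transversal of size at most $k$. These cases
exclude each other, and we put $f(y)=*$ if neither occurs. Then $f$ is monotone
and $\CC(f)\le k$.

Let $x$ be $0$ on the red variables and $1$ on the blue ones. By the first
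hypothesis, any set of at most $X_0$ bits of $x$ extends to a $0$-input. By the
second, any set of at most $X_1$ bits of $x$ extends to a $1$-input. Since
$X_0,X_1\ge k\ge\CC(f)$, it follows that $f(x)=*$, $T_0>X_0$ and $T_1>X_1$.
\end{proof}

We will find transversals by rounding a linear program. A \emph{fractional
cover} of a finite set $V$ assigns weights $w_E\ge0$ to the subsets
$E\subseteq V$ so that every $v\in V$ has \emph{degree}
$\sum_{E\ni v}w_E\ge1$. Its total weight is $\|w\|$, its \emph{rank} is the
largest size of a set of positive weight, and its \emph{codegree} is the maximum
of $\sum_{E\ni u,v}w_E$ over $u\ne v$. Let $\tau(w)$ be the least number of sets
of positive weight that cover $V$.

The next lemma is a form of the R\"odl nibble \cite{rodl}. Kahn \cite{kahn}
treated fractional covers of bounded rank, and Alon, Bollob\'as, Kim, and Vu
\cite{abkv} treated regular hypergraphs of growing rank. We need both features,
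so we give a proof. The reweighting in it resembles that of \cite{fgkmt}.

\begin{lem}\label{lem:round}
For every $\eps>0$ there is $K>0$ such that, for all $d\ge1$, every fractional
cover $w$ of rank at most $d$ and codegree at most $e^{-Kd}$ satisfies
$\tau(w)\le(1+\eps)\|w\|$.
\end{lem}

\begin{proof}
For an integer $d\ge1$, let $R(d,L)$ be the least number such that
$\tau(w)\le R(d,L)\|w\|$ for all fractional covers of rank at most $d$ and
codegree at most $e^{-L}$. Since $\tau(w)\le|V|\le d\|w\|$, we have
$R(d,L)\le d$. Splitting each set into two halves, both inheriting its weight,
shows that
\begin{equation}\label{eq:split}
R(2d,L)\le2R(d,L).
\end{equation}
Fix $0<\theta<1/2$. We first show that there is $K_0=K_0(\theta)$ such that
\begin{equation}\label{eq:nibble}
R(d,L)\le\theta+(1-\theta+\theta^2)R(d,L-d)\qquad\text{whenever }L\ge K_0d.
\end{equation}

Let $w$ have rank at most $d$ and codegree at most $\gamma=e^{-L}$. Moving
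weight from a set to one of its subsets does not decrease $\tau$ or increase the
rank or codegree. We may therefore assume that all degrees equal $1$. Select
each set $E$ independently with probability $1-e^{-\theta w_E}$, and let $U$ be
the set of uncovered points. In expectation at most $\theta\|w\|$ sets are
selected, and $\Pr[v\in U]=e^{-\theta}$ for each $v$. If $|S|\le2d$, the sets
meeting $S$ have total weight between $|S|-2d^2\gamma$ and $|S|$. Hence
\[
1\le e^{\theta|S|}\Pr[S\subseteq U]\le\eta,
\qquad\text{where }\eta=e^{2d^2\gamma}.
\]

Give each $E\subseteq U$ the new weight $e^{\theta(|E|-1)}w_E$. The expected
total of the new weights is at most $\eta e^{-\theta}\|w\|$. The new degree
$D_v$ satisfies $\E[D_v\mid v\in U]\ge1$ and
\[
\E[D_v^2\mid v\in U]
\le\eta\sum_{E,E'\ni v}w_Ew_{E'}e^{\theta(|E\cap E'|-1)}
\le\eta(1+d\gamma e^d).
\]
The last step holds because, for a given $E\ni v$, the sets $E'\ni v$ with
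$|E\cap E'|\ge2$ have total weight at most $d\gamma$. Consequently
\[
\E\bigl[\,|1-D_v|\bigm|v\in U\bigr]\le\sigma,
\qquad\text{where }\sigma=\sqrt{\eta(1+d\gamma e^d)-1}.
\]
Now add weight $(1-D_v)_+$ to $\{v\}$ for each $v\in U$. This produces a
fractional cover $w'$ of $U$, of rank at most $d$ and codegree at most
$e^d\gamma$, with
\[
\E\|w'\|\le(\eta e^{-\theta}+d\sigma)\|w\|.
\]
Every set of positive weight under $w'$ lies in one of positive weight under
$w$, so $\tau(w)\le\theta\|w\|+R(d,L-d)\E\|w'\|$. When $\gamma\le e^{-K_0d}$ and
$K_0\to\infty$, we have $\eta\to1$ and $d\sigma\to0$ uniformly in $d$. Since
$e^{-\theta}<1-\theta+\theta^2$, this proves \eqref{eq:nibble}.

Choose an integer $m\ge K_0$ with $(1-\theta+\theta^2)^m\le\theta$. Applying
\eqref{eq:nibble} $m$ times and then \eqref{eq:split} gives
\[
R(2d,4md)\le\frac1{1-\theta}+\theta R(2d,2md)
\le\frac1{1-\theta}+2\theta R(d,2md).
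\]
By induction, $R(d,2md)\le1/((1-\theta)(1-2\theta))$ whenever $d$ is a power of
two. This is at most $1+\eps$ for small $\theta$. Rounding a general $d$ up to a
power of two proves the lemma with $K=4m$.
\end{proof}

The constant $\kappa$ enters the construction through an inequality of Dance
\cite[Theorem~1]{dance}: if $Z$ is a sum of finitely many independent
$[0,1]$-valued random variables and $\E Z=\mu$, then
$\Pr[Z\le1]\le\max\{1+\mu,e\}\,e^{-\mu}$. As $1+\lambda>e$, for such sums
\begin{equation}\label{eq:dance}
\E Z=\lambda\quad\Longrightarrow\quad
\Pr[Z>1]\ge1-(1+\lambda)e^{-\lambda}=\kappa\lambda.
\end{equation}
Tail bounds of this type were linked to fractional covers in \cite{afhrrs}. The
next lemma takes the place of the ``everywhere almost-hittable'' hypergraph of
\cite{bbgjk}, with the roles of vertices and edges exchanged.

\begin{lem}\label{lem:random}
For every $0<\eps<\kappa$ there is $c>0$ such that, for large $n$ and
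$M=\lceil cn\ln n\rceil$, there are sets $S_1,\dots,S_N\subseteq[M]$ with the
following properties.
\begin{enumerate}
\item[(i)] Every point of $[M]$ lies in at most $(1+\eps)n$ of the sets.
\item[(ii)] For every $D\subseteq[N]$ with $|D|\le(\kappa-\eps)n^2$ there are
$I\subseteq[N]\setminus D$ and $J\subseteq[M]$ such that
\[
|I|+|J|\le(1+\eps)n\qquad\text{and}\qquad J\cup\bigcup_{r\in I}S_r=[M].
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take $K$ from Lemma~\ref{lem:round} applied with $\eps/2$, and set
\[
d=\frac{\ln n}{2K},\qquad c=\frac{e^{-6K}}{4e\lambda K},\qquad
N=\lfloor n^2/\lambda\rfloor.
\]
Put each point into each set independently with probability $\lambda/n$. By the
Chernoff bound, (i) holds with probability $1-o(1)$. A binomial variable $Z$
satisfies $\Pr[Z\ge t]\le(e\E Z/t)^t$ for $t\ge\E Z$. So a given set has size at
least $d$ with probability at most $(4e\lambda cK)^d=n^{-3}$, and a given pair
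of points lies in at least $\ln n$ sets with probability at most
$(e\lambda/\ln n)^{\ln n}=n^{-\omega(1)}$. With probability $1-o(1)$, therefore,
all sets have size at most $d$ and all pairs lie in at most $\ln n$ sets.

For $y\in[0,1]^M$ write $y(S)=\sum_{j\in S}y_j$. Suppose that $y([M])=n$. By
\eqref{eq:dance}, the expected number of $r$ with $y(S_r)>1$ is at least
$\kappa n^2-1$. By Hoeffding's inequality,
\begin{equation}\label{eq:heavy}
\bigl|\{r:y(S_r)>1\}\bigr|\ge(\kappa-\eps/2)n^2
\end{equation}
except with probability $e^{-\Omega(n^2)}$. At most $(M+1)^M=e^{o(n^2)}$ such
vectors have all coordinates in $\frac1M\mathbb Z$, and every $y\in[0,1]^M$ with
$y([M])=n+1$ dominates one of them. We can thus fix sets for which all the above
properties hold and \eqref{eq:heavy} holds for every $y\in[0,1]^M$ with
$y([M])=n+1$.

Let $D$ be as in (ii), and put $u=2(n+1)/(\eps n^2)$. Consider fractional covers
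of $[M]$ that use each $S_r$, $r\notin D$, with weight at most $u$, and in
addition use singletons with arbitrary weights. By linear programming duality,
their least total weight is
\[
\max_{y\in[0,1]^M}\Bigl(Y-u\sum_{r\notin D}(y(S_r)-1)_+\Bigr),
\qquad\text{where }Y=y([M]).
\]
We claim that this is at most $n+1$. Only the case $Y>n+1$ needs an argument.
Applying \eqref{eq:heavy} to $(n+1)y/Y$ gives at least $\eps n^2/2$ indices
$r\notin D$ with $y(S_r)>Y/(n+1)$. The objective is then at most
\[
Y-(n+1)\Bigl(\frac Y{n+1}-1\Bigr)=n+1.
\]
We obtain a fractional cover of total weight at most $n+1$, rank at most $d$ and
codegree at most $u\ln n\le n^{-1/2}=e^{-Kd}$. Lemma~\ref{lem:round} turns it
into a cover by at most $(1+\eps/2)(n+1)\le(1+\eps)n$ sets and singletons. These
give $I$ and $J$.
\end{proof}

We now build the family $\cB$. Each of its members will belong to a point
$j\in[M]$. A transversal will handle most points with the sets $S_r$, $r\in I$,
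and the points of $J$ with lists in which blue variables alternate with blocks
of red ones. Deciding a conflict by the first available position in an ordering
is an idea used by Pabbaraju \cite{pabbaraju}. Here the lists also share their
first blocks, so that a point of $J$ costs about one variable instead of two.
This saving is needed to reach $\kappa$.

Fix $0<\eps<\kappa$, let $k$ be large, and set
\[
n=\lfloor k/(1+3\eps)\rfloor,\qquad s=\lceil144/\eps^4\rceil.
\]
Take $M$ and $S_1,\dots,S_N$ from Lemma~\ref{lem:random}, and choose a prime $p$
with $\eps n/2\le p\le\eps n$. Since $M\le p^2$, we can identify $[M]$ with a
set of points in the plane $\F_p^2$. The variables are as follows.
\begin{itemize}
\item For each $r\in[N]$ there is a red variable $z_r$.
\item For each slope $i\in\F_p$, point $j\in[M]$ and position $t\in[n]$ there
are a blue variable $v_{i,j,t}$ and a \emph{block} $R_{i,j,t}$ of $s$ further
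red variables.
\end{itemize}
We set $R_{i,j,1}=R_{i,j',1}$ when $j$ and $j'$ lie on a common line of slope
$i$. Apart from these identifications, the blocks are pairwise disjoint. The
family $\cB$ consists of the sets
\[
B(j,\mathbf t)=\{z_r:j\in S_r\}\cup
\bigcup_{i\in\F_p}\bigl(R_{i,j,1}\cup\dots\cup R_{i,j,t_i-1}
\cup\{v_{i,j,t_i}\}\bigr),
\]
for $j\in[M]$ and $\mathbf t=(t_i)_{i\in\F_p}\in[n]^{\F_p}$.

\begin{claim}\label{cl:blue}
Every set $F$ of at most $\eps nM/s$ blue variables is disjoint from some member
of $\cB$ of size at most $k$.
\end{claim}

\begin{proof}
For some point $j$, the set $F$ contains at most $\eps n/s<n$ of the variables
$v_{i,j,t}$. For each $i$, let $t_i$ be the first position with
$v_{i,j,t_i}\notin F$. Then $B(j,\mathbf t)$ avoids $F$, and
\[
|B(j,\mathbf t)|\le(1+\eps)n+p+s\sum_i(t_i-1)\le(1+3\eps)n\le k.\qedhere
\]
\end{proof}

\begin{claim}\label{cl:red}
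Every set $F$ of at most $(\kappa-\eps)n^2$ red variables is disjoint from some
transversal of $\cB$ of size at most $k$.
\end{claim}

\begin{proof}
Take $I$ and $J$ from Lemma~\ref{lem:random} for $D=\{r:z_r\in F\}$. Call a
block \emph{dead} if it is contained in $F$. The number $Q$ of dead blocks is at
most $n^2/s$.

For a block $R$, let $m_R$ count the pairs $(i,j)\in\F_p\times J$ for which $R$
occurs in the list $R_{i,j,1},\dots,R_{i,j,n}$. Two points determine at most one
line, so $\sum_Rm_R(m_R-1)\le|J|^2\le4n^2$. By Cauchy--Schwarz,
\[
\sum_{R\text{ dead}}m_R\le Q+\sum_{R\text{ dead}}(m_R-1)_+
\le Q+2n\sqrt Q\le\frac{3n^2}{\sqrt s}\le p\cdot\frac{\eps n}2.
\]
Hence there is a slope $i$ for which the lists of the points of $J$ contain at
most $\eps n/2$ dead blocks in total, counted with multiplicity. For $j\in J$,
let $h_j$ be the first position at which $R_{i,j,h_j}$ is not dead. Then
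$\Delta=\sum_{j\in J}(h_j-1)\le\eps n/2$.

Let $A$ consist of the variables $z_r$ for $r\in I$, the variables
$v_{i,j,1},\dots,v_{i,j,h_j}$ for $j\in J$, and one variable outside $F$ from
each distinct block among the $R_{i,j,h_j}$, $j\in J$. At most $p$ of these
blocks are in position $1$, and at most $\Delta$ are in later positions. Thus
$A$ avoids $F$ and
\[
|A|\le|I|+(|J|+\Delta)+(p+\Delta)\le(1+3\eps)n\le k.
\]

It remains to check that $A$ meets each $B(j,\mathbf t)$. If $j\notin J$, the
two sets share some $z_r$ with $r\in I$. If $j\in J$ and $t_i\le h_j$, they
share $v_{i,j,t_i}$. If $j\in J$ and $t_i>h_j$, they share a variable of
$R_{i,j,h_j}$.
\end{proof}

By the two claims, Lemma~\ref{lem:colour} provides a monotone $f$ and an
undefined input $x$ with
\begin{align*}
\CC(f)&\le k,\\
\CC_{\bar1}(f,x)&>(\kappa-\eps)n^2=\frac{\kappa-\eps}{(1+3\eps)^2}\,k^2-O(k),\\
\CC_{\bar0}(f,x)&>\eps nM/s=\Omega_\eps(k^2\ln k).
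\end{align*}
Since $\eps$ can be arbitrarily small, this proves Theorem~\ref{thm:main}.

\section{The limits}\label{sec:limits}

This section proves Theorem~\ref{thm:upper}. Fix $f$ with $\CC(f)\le k$ and
$x\in f^{-1}(*)$. Let $\cA$ be the set of partial inputs of size at most $k$
that force the output $1$, and let $\cB$ now be the set of those that force $0$.
For $\rho\in\cA\cup\cB$, divide the fixed positions into the set $\rho^+$ where
$\rho$ differs from $x$ and the set $\rho^-$ where it agrees with $x$. Since
$f(x)=*$, the set $\rho^+$ is nonempty. We use two observations.
\begin{enumerate}
\item[(O1)] A set that meets $A^+$ for every $A\in\cA$ has size at least $T_1$,
because fixing $x$ on it rules out all $1$-inputs. The same holds for $\cB$ and
$T_0$.
\item[(O2)] Any $A\in\cA$ and $B\in\cB$ contradict each other. That is, $A^+$
meets $B^-$ or $A^-$ meets $B^+$.
\end{enumerate}

A \emph{packing} is a subfamily of $\cA$ or of $\cB$ whose sets $\rho^+$ are
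pairwise disjoint. Let $A_1,\dots,A_a$ and $B_1,\dots,B_b$ be packings of
maximum cardinality. By (O1) and maximality, $\sum_i|A_i^+|\ge T_1$ and
$\sum_j|B_j^+|\ge T_0$. Hence
\begin{equation}\label{eq:mass}
\sum_i|A_i^-|\le ak-T_1,\qquad\sum_j|B_j^-|\le bk-T_0.
\end{equation}
Each position lies in at most one $A_i^+$ and at most one $B_j^+$. So (O2) gives
$ab\le\sum_i|A_i^-|+\sum_j|B_j^-|$, and therefore
\begin{equation}\label{eq:count}
T_0+T_1\le k^2-(k-a)(k-b).
\end{equation}

\begin{lem}\label{lem:sample}
Suppose that $b>k$, and put $q=k/b$ and $G=\max\{2\kappa,\sqrt{1-q}\}$. Then
\[
T_1\le\frac\kappa G\,(k^2-qT_0)+\tfrac32k^{3/2}.
\]
\end{lem}

\begin{proof}
For $J\subseteq[b]$, let $H(J)$ be the set of positions that lie in $B_j^-$ for
at least two $j\in J$. If $A^+$ avoids $H(J)$, then each position fixed by $A$
contradicts at most one $B_j$ with $j\in J$, so $|J|\le k$. By (O1),
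$T_1\le|H(J)|$ whenever $|J|>k$. Adding an index to $J$ adds at most $k$
positions to $H(J)$. Thus for every $J$,
\begin{equation}\label{eq:HJ}
T_1\le|H(J)|+k\,(k+1-|J|)_+.
\end{equation}

Put each index into $J$ independently with probability $q$. Then $|J|$ has mean
$k$ and variance at most $k$. The last term of \eqref{eq:HJ} therefore has
expectation at most $k(1+\sqrt k/2)\le\frac32k^{3/2}$.

A position lying in $m$ of the sets $B_j^-$ belongs to $H(J)$ with probability
$P=\Pr[\mathrm{Bin}(m,q)\ge2]$. Markov's inequality gives $P\le mq/2$. Also,
$\mathrm{Bin}(m,q)$ is stochastically dominated by a Poisson variable of mean
$-m\ln(1-q)\le mq/\sqrt{1-q}$, so \eqref{eq:kappa} gives
$P\le\kappa mq/\sqrt{1-q}$. Together these say $P\le\kappa mq/G$. Summing over
positions and using \eqref{eq:mass}, we get
$\E|H(J)|\le\kappa q(bk-T_0)/G$. Taking expectations in \eqref{eq:HJ} completes
the proof.
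\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
By \eqref{eq:count}, one of $a$ and $b$ exceeds $k$. By symmetry we may assume
$b>k$. In the notation of Lemma~\ref{lem:sample}, we have $1-q+\kappa q\le G$.
To see this, put $u=\sqrt{1-q}$. If $u\le1/2$, then
$u^2+\kappa q\le1/4+\kappa\le2\kappa$. If $u>1/2$, then $\kappa(1+u)\le u$, so
$\kappa q\le u-u^2$.

Write $T_1=\kappa k^2+X$, and assume $X>0$. Since $T_0>k^2-T_1$,
\[
k^2-qT_0\le(1-q+\kappa q)k^2+qX\le Gk^2+X.
\]
As $\kappa/G\le1/2$, Lemma~\ref{lem:sample} gives $X\le X/2+\frac32k^{3/2}$.
Hence $X\le3k^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Fix $t$ with $1-1/\sqrt3<t<1/2$, and put $T=tk^2$. Suppose that $k$ is large and
$T_0,T_1>T$. By symmetry we may assume $a\le b$.

If $b>k$, Lemma~\ref{lem:sample} gives $t(G+\kappa q)\le\kappa+o(1)$. Here
$G+\kappa q\ge2.4\kappa$, because $G\ge2\kappa$ always and
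$G>\sqrt{0.6}>2.4\kappa$ when $q<0.4$. This is impossible, since
$t>1-1/\sqrt3>1/2.4$.

So $b\le k$. We use $B_1,\dots,B_b$ to build a new packing in $\cA$ with small
sets $A^+$, and show that it would have more than $b$ members. Put
\[
g_i=bk-2T+i(k-b).
\]
This sequence is nondecreasing, and $0<g_b\le k^2-2T$ by \eqref{eq:count}. After
$i$ members have been chosen, let $U_i$ be the union of their sets $A^+$, and
put $y_i=T-|U_i|$ and $\mu_i=y_i+g_i$. We always have
\begin{equation}\label{eq:inv}
\sum_j|B_j^-\setminus U_i|\le\mu_i.
\end{equation}
Indeed, for $i=0$ this follows from \eqref{eq:mass}. Adding a member $A$
decreases the right side by $|A^+|-(k-b)\le b-|A^-|$, and by (O2) it decreases
the left side by at least $b-|A^-|$. In particular, $0\le\mu_i\le k^2$ for
$i\le b$.

As long as $i\le b$ and $y_i>0$, choose the next member as follows. Put $\ell=b$
if $g_i\le0$, and $\ell=\lfloor by_i/\mu_i\rfloor$ otherwise. By
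\eqref{eq:inv}, the $\ell$ smallest sets $B_j^-\setminus U_i$ have total size at
most $y_i$. Together with $U_i$ they contain at most $T<T_1$ positions, so by
(O1) some $A^+$ avoids them all. Add this $A$ to the packing. By (O2),
$|A^-|\ge\ell$, and hence $\mu_i-\mu_{i+1}\le b-\ell$. Since
$\mu_i(b-\ell)\le b(g_i)_++\mu_i$, we obtain
\[
\mu_i^2-\mu_{i+1}^2\le2\mu_i(\mu_i-\mu_{i+1})\le2b(g_i)_++2k^2.
\]

No packing in $\cA$ has $b+1$ members, so the process stops at some $i\le b$
with $y_i\le0$. At that point $0\le\mu_i\le g_b$. Summing the last display gives
\[
(bk-T)^2\le g_b^2+2b\sum_{i=0}^{b-1}(g_i)_++2k^3.
\]
Put $\beta=b/k$ and $g(\xi)=\beta-2t+(1-\beta)\xi$. Dividing by $k^4$ and using
that $g$ is nondecreasing, we find
\[
\Phi:=(\beta-t)^2-g(\beta)^2-2\beta\int_0^\beta g(\xi)_+\,d\xi\le\frac2k.
\]
Note that $g(\beta)=2(\beta-t)-\beta^2>0$, so $\beta-t\ge t^2/2$.

If $\beta\ge2t$, then $g\ge0$ on $[0,\beta]$, and integration gives
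$\Phi=\beta^3-3(\beta-t)^2$. The ratio $(\beta-t)^2/\beta^3$ increases on
$[t,3t]$, and $\beta\le1<3t$. Hence $\Phi\ge t^3(1-3(1-t)^2)$.

If $\beta<2t$, integration gives $\Phi=(\beta-t)^2-g(\beta)^2/(1-\beta)$. From
$\beta^2\ge4t(\beta-t)$ we get $g(\beta)\le2(\beta-t)(1-2t)$. Also
$1-\beta>1-2t$. Hence $\Phi\ge(\beta-t)^2(8t-3)\ge t^4(8t-3)/4$.

In both cases $\Phi$ is at least a positive constant depending only on $t$. This
contradicts $\Phi\le2/k$ for large $k$.
\end{proof}

\section{The trade-off}

\begin{proof}[Proof of Theorem~\ref{thm:trade}(a)]
Take $4m$ disjoint complete binary trees, each with
$h=\lfloor k/(4m)\rfloor$ levels and thus $2^h-1$ nodes. The nodes are the blue
variables and the edges are the red ones. A member of $\cB$ consists of one node
from each tree together with the edges on the paths from these nodes to their
roots. It has size at most $4mh\le k$. Any set of at most $2^h-2$ nodes omits a
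node of each tree, so it is disjoint from a member of $\cB$.

Let $F$ be a set of at most $mk$ edges. Some tree contains at most $k/4$ of
them. In that tree, let $W$ be the set of nodes reachable from the root along
edges of $F$. Then $|W|\le k/4+1$, at most $|W|+1$ edges leave $W$, and none of
these is in $F$. The nodes of $W$ and the edges leaving $W$ form a transversal
of $\cB$ that avoids $F$ and has size at most $k/2+3$.

The hypothesis on $m$ implies $k\ge6$ and $2^h-2\ge k$. Lemma~\ref{lem:colour}
therefore applies with $X_0=2^h-2$ and $X_1=mk$.
\end{proof}

For the upper bound we pass to a critical subfamily, as Buci\'c, Kor\'andi, and
Sudakov \cite{bks} do for a related covering problem. We use the theorem of
Bollob\'as \cite{bollobas}: if $|P_i|\le k$ and $|Q_i|\le\ell$ for $i\in[N]$,
and $P_i\cap Q_j=\emptyset$ exactly when $i=j$, then $N\le\binom{k+\ell}k$.

\begin{proof}[Proof of Theorem~\ref{thm:trade}(b)]
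Use the notation of Section~\ref{sec:limits}. Since $T_0\le bk$, we may assume
$b\ge1$. By (O1), the family $\{A^+:A\in\cA\}$ has no transversal of size at
most $mk$. Let $\mathcal H$ be a minimal subfamily with this property. Pair each
member of $\mathcal H$ with a transversal of the other members of size at most
$mk$. The theorem of Bollob\'as gives
$|\mathcal H|\le\binom{(m+1)k}k\le(e(m+1))^k$.

By (O2), each $A^+$ avoids at most $k$ of the sets $B_1^-,\dots,B_b^-$. Choose
$m$ indices from $[b]$ independently and uniformly, and take the union of the
corresponding sets $B_j^-$. It avoids a given member of $\mathcal H$ with
probability at most $(k/b)^m$. It has size at most $mk$, so it always avoids
some member. Thus $1\le(e(m+1))^k(k/b)^m$, and
$T_0\le bk\le k^2(e(m+1))^{k/m}$.
\end{proof}

\section{The implications}

Applying the two parts of Theorem~\ref{thm:trade} with
$m=\lceil k^{1-\gamma}\rceil$ and $m=\lceil k^{1-\gamma}\rceil-1$, respectively,
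gives the answer for every exponent between $1$ and $2$.

\begin{cor}
Fix $0<\gamma<1$. Subject to $\CC(f)\le k$, $f(x)=*$ and
$\CC_{\bar1}(f,x)\ge k^{2-\gamma}$, the maximum of $\CC_{\bar0}(f,x)$ is
$\exp(k^{\gamma+o(1)})$.
\end{cor}

The puzzle has two other formulations in \cite{hex,bbgjk}. The first concerns
monochromatic transversals of intersecting hypergraphs, and it has the same
threshold. The reductions below are adapted from those papers.

\begin{cor}
For every $\eps>0$ and large $r$ there is an intersecting hypergraph of rank at
most $r$, with vertices coloured red and blue and no monochromatic edge, in which
every red transversal has size at least $(\kappa-\eps)r^2$ and every blue
transversal has size $\Omega_\eps(r^2\log r)$. The statement is false with
$\kappa+\eps$ in place of $\kappa-\eps$.
\end{cor}

\begin{proof}
Take the family $\cB$ from the proof of Theorem~\ref{thm:main} with $k=r-1$, and
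add a new blue vertex $u$ and a new red vertex $u'$. The edges are $B\cup\{u'\}$
for the members $B$ of size at most $k$, and $A\cup\{u\}$ for the transversals
$A$ of $\cB$ of size at most $k$. Any two edges meet. Claims~\ref{cl:blue}
and~\ref{cl:red} give the two lower bounds. An edge is itself a transversal of
size at most $r$, so no edge is monochromatic.

Conversely, given such a hypergraph, let $f(y)$ be the common value of $y$ on an
edge where $y$ is constant, and let $f(y)=*$ if there is no such edge. Then
$\CC(f)\le r$. The colouring, with red read as $0$, is an undefined input, and
$T_1$ and $T_0$ are the least sizes of red and blue transversals. Now apply
Theorem~\ref{thm:upper}(a).
\end{proof}

The second formulation concerns \emph{unambiguous} DNFs, in which no input
satisfies two terms. The folklore bound \cite[Fact~1]{bbgjk} converts such a DNF
of width $k$ into a CNF of width $k^2$. This bound is not asymptotically tight.

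\begin{cor}
Every unambiguous DNF of width $k$ is equivalent to a CNF of width at most
$(1-1/\sqrt3+o(1))k^2$.
\end{cor}

\begin{proof}
Add a new variable $z_C$ for each term $C$. Put $f(y,z)=z_C$ if $y$ satisfies
$C$, and $f(y,z)=*$ if $y$ satisfies no term. Then $\CC(f)\le k+1$. Let $x$
falsify the DNF. For every term $C$, a $\bar0$- or $\bar1$-certificate for
$(x,0)$ must read either $z_C$ or a bit of $x$ that falsifies $C$. Replacing each
$z_C$ by such a bit gives a $0$-certificate for $x$ of no larger size.
Theorem~\ref{thm:upper}(b) now bounds the $0$-certificate complexity of the DNF,
which is its CNF width.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abkv}
N.~Alon, B.~Bollob\'as, J.~H. Kim, and V.~H. Vu.
Economical covers with geometric applications.
\emph{Proc. London Math. Soc.}, 86:273--301, 2003.

\bibitem{afhrrs}
N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski, and B.~Sudakov.
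Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and
Samuels. \emph{J. Combin. Theory Ser. A}, 119:1200--1215, 2012.

\bibitem{balodis}
K.~Balodis. Several separations based on a partial Boolean function.
arXiv preprint, March 2021.

\bibitem{bbgjk}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari.
Unambiguous DNFs and Alon--Saks--Seymour.
In \emph{FOCS}, 2021. arXiv:2102.08348.

\bibitem{hex}
S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari.
Unambiguous DNFs from Hex. Preprint, 2021.

\bibitem{bollobas}
B.~Bollob\'as. On generalized graphs.
\emph{Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{bks}
M.~Buci\'c, D.~Kor\'andi, and B.~Sudakov.
Covering graphs by monochromatic trees and Helly-type results for hypergraphs.
\emph{Combinatorica}, 41, 2021. arXiv:1902.05055.

\bibitem{dance}
C.~R. Dance.
An inequality for the sum of independent bounded random variables.
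\emph{J. Theoret. Probab.}, 27, 2014. arXiv:1210.6484.

\bibitem{fgkmt}
K.~Ford, B.~Green, S.~Konyagin, J.~Maynard, and T.~Tao.
Long gaps between primes. \emph{J. Amer. Math. Soc.}, 31:65--105, 2018.

\bibitem{kahn}
J.~Kahn.
A linear programming perspective on the Frankl--R\"odl--Pippenger theorem.
\emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{pabbaraju}
C.~Pabbaraju. Optimal unambiguous DNFs and Alon--Saks--Seymour.
arXiv:2608.02533, 2026.

\bibitem{rodl}
V.~R\"odl. On a packing and covering problem.
\emph{European J. Combin.}, 6:69--78, 1985.

\end{thebibliography}

\end{document}
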